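# Tree and Grid Factors from Nested Nets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timár proved that an isometry-invariant point process on $\mathbb R^d$ with almost surely no symmetries has a locally finite one-ended tree factor, and a $\mathbb Z^n$ factor for every $n$. We give short, self-contained proofs of both theorems. For the tree, take nested nets of the configuration and join each point to the nearest point of the first net that omits it. A union bound shows that this graph is connected. For the grid, list the points of each cluster of the same hierarchy so that their positions converge 2-adically, and read coordinates off the digits. Finite intensity is not needed.

*MSC:* Primary 60G55; secondary 60K35, 37A20. *Keywords:* point processes, factor graphs, nets, one-ended trees.

## 1. Introduction

Let $M$ be a simple point process on $\mathbb R^d$, and write $[M]$ for its set of points. We assume that $[M]$ is almost surely nonempty with finitely many points in each bounded set, and that its law is invariant under isometries. We assume neither finite intensity nor ergodicity.

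An object built from $M$, such as a subset of $[M]$ or a function on $[M]$, is a *factor* if it is given almost surely by a measurable deterministic rule that commutes with isometries. A *factor graph* is a factor that is a graph with vertex set $[M]$. An *index function* is an injective factor function $\iota:[M]\to\mathbb R$. One exists exactly when the symmetry group of $[M]$ is almost surely trivial; see [Hol-Per] and [Tim]. A tree is *one-ended* if exactly one infinite self-avoiding path starts at each vertex.

For the Poisson process, Ferrari, Landim and Thorisson [Fer-Lan-Tho] found a translation-equivariant one-ended tree when $d\le 3$. Holroyd and Peres [Hol-Per] found an isometry-equivariant one for all $d$. They asked about general processes and about grids, and Timár [Tim] answered both questions with the following theorems, stated there for finite intensity.

**Theorem 1.1.** *If $M$ has an index function, then it has a factor graph that is almost surely a locally finite one-ended tree.*

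**Theorem 1.2.** *If $M$ has an index function, then for every $n\ge1$ it has a factor graph that is almost surely isomorphic to $\mathbb Z^n$.*

Timár cuts space along the boundaries of infinitely many Voronoi tessellations. He controls these boundaries with a surface-to-volume estimate and the continuum Mass-Transport Principle, and converts the resulting partitions into a tree. For the grid he repeatedly pairs and contracts vertices of the tree, glues boxes, and uses another mass transport to identify the limit. Mellick [Mel] treats free ergodic processes on amenable groups by reducing the problem to the theorems of Ornstein–Weiss [Orn-Wei] and Dye [Dye]. The proofs below use none of these results. Invariance of the law enters only through one union bound and the counting lemma of Section 2.

Several ingredients are known. Nested nets with nearest-point maps underlie Christ's dyadic cubes [Chr] and the net-trees of [Har-Men]. The closest precedent for Section 3 is the hyperfiniteness theorem of Jackson, Kechris and Louveau [Jac-Kec-Lou] for groups of polynomial growth. There such a hierarchy has boundedly many components, which are merged by a separate argument. Our observation is that under an invariant law there is nothing to merge. The idea of using separated sets that come proportionally close to a given point at infinitely many scales appears in work of Boykin and Jackson [Boy-Jac]. Section 4 is an explicit form of the usual strategy for Dye's theorem, in which small remainders are set aside to make sizes divisible by powers of two. Passing from $\mathbb Z$ to $\mathbb Z^n$ by regrouping digits is also standard; see [Jia] for a recent use.

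Every construction below takes countably many steps and refers only to distances and indices. It is therefore measurable and equivariant, and we will not repeat this.

## 2. A counting lemma

By a *unit cube* we mean a set $z+[0,1)^d$ with $z\in\mathbb Z^d$.

**Lemma 2.1.** *Let $S$ be a factor subset of $[M]$ and $\ell$ a positive integer. If $|S\cap[0,\ell)^d|\le m$ almost surely, then $\mathbf E|S\cap U|\le m/\ell^d$ for every unit cube $U$.*

*Proof.* The cube $[0,\ell)^d$ is a disjoint union of $\ell^d$ unit cubes. By invariance, $\mathbf E|S\cap U|$ is the same for all unit cubes $U$. ∎

Letting $\ell\to\infty$ gives the following.

**Corollary 2.2.** *A factor subset of $[M]$ that almost surely has at most two points is almost surely empty.*

## 3. Tree factor

A subset $V$ of $Y\subset\mathbb R^d$ is an *$r$-net* of $Y$ if distinct points of $V$ are more than $r$ apart and every point of $Y$ is within distance $r$ of a point of $V$. Nets are provided by the standard greedy argument of [Kec-Sol-Tod].

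**Lemma 3.1.** *For every $r>0$, every factor subset $Y$ of $[M]$ has an $r$-net that is a factor.*

*Proof.* Call two distinct points of $Y$ neighbours if their distance is at most $r$. Enumerate the open intervals with rational endpoints as $J_1,J_2,\dots$. In round $i$, accept every $y\in Y$ such that $\iota(y)\in J_i$, no neighbour of $y$ has its index in $J_i$, and no neighbour of $y$ was accepted in an earlier round.

Two neighbours are never both accepted. Each $y$ has finitely many neighbours, so some $J_i$ contains its index and none of theirs. By the end of that round, $y$ or one of its neighbours has been accepted. So the accepted points form an $r$-net. ∎

Put $V_0=[M]$, and for $k\ge1$ let $V_k$ be the $10^k$-net of $V_{k-1}$ given by the lemma. For $x\in[M]$, put $p_0(x)=x$ and let $p_k(x)$ be the point of $V_k$ nearest to $p_{k-1}(x)$, breaking ties by least index. The $k$th step has length at most $10^k$, so

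$$|p_k(x)-x|<\frac{10^{k+1}}{9}\qquad(k\ge0).\tag{3.1}$$

**Proposition 3.2.** *Almost surely, for all $x,y\in[M]$ there is a $k$ with $p_k(x)=p_k(y)$.*

*Proof.* Let $A$ be the event that the conclusion fails. It is translation invariant. For $k\ge1$, let $B_k$ be the closed ball of radius $10^k/4$ about the origin.

Suppose that $v\in V_k\cap B_k$. For any $x\in[M]$ with $|x|\le10^k/8$, (3.1) gives

$$|p_{k-1}(x)-v|<\Bigl(\frac19+\frac18+\frac14\Bigr)10^k<\frac{10^k}{2}.$$

All other points of $V_k$ are more than $10^k$ away from $v$, so $p_k(x)=v$. Any two given points have norm at most $10^k/8$ once $k$ is large. Hence, on $A$, the net $V_k$ misses $B_k$ for all large $k$.

On the other hand, $V_k$ meets $8B_k$, the ball of radius $2\cdot10^k$, for all large $k$. Indeed, for any fixed $x\in[M]$, (3.1) shows that $p_k(x)\in 8B_k$ eventually.

By scaling, $8B_k$ is covered by $m$ translates of $B_k$, where $m$ depends only on $d$. The union bound and translation invariance give

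$$\mathbf P[A,\ V_k\cap 8B_k\ne\emptyset]\ \le\ m\,\mathbf P[A,\ V_k\cap B_k\ne\emptyset].$$

As $k\to\infty$, the left side tends to $\mathbf P[A]$ and the right side tends to $0$. ∎

*Proof of Theorem 1.1.* The set $\bigcap_kV_k$ has at most one point, so it is almost surely empty by Corollary 2.2. Thus each $x\in[M]$ has a finite *height* $h(x)=\max\{k:x\in V_k\}$. Join $x$ to its *parent* $p_{h(x)+1}(x)$, the nearest point of greater height.

This graph has no cycle, since a vertex of least height on a cycle would have two parents.

In the sequence $p_0(x),p_1(x),\dots$, each term after the first is either the preceding term or its parent, and the heights tend to infinity. So the sequence runs through $x$ and all its ancestors. By Proposition 3.2, the graph is connected.

If $v=p_k(x)$, then $k\le h(v)$, and so $|x-v|<10^{h(v)+1}/9$ by (3.1). Therefore each vertex has finitely many descendants. In particular, the tree is locally finite.

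Finally, a self-avoiding path that steps from a vertex to a child must keep descending, so it is finite. The only infinite self-avoiding path from $x$ is thus the one through its ancestors. ∎

## 4. Grid factor

Let $\mathbb Z_2$ denote the 2-adic integers, that is, the formal sums $s=\sum_{j\ge0}s_j2^j$ with digits $s_j\in\{0,1\}$, added with carries. The ordinary integers are the elements whose digits are eventually constant: eventually $0$ for nonnegative integers, and eventually $1$ for negative ones.

The *tail class* of $s$ consists of the elements that differ from $s$ in finitely many digits. Changing the first $k$ digits of $s$ in all possible ways gives the set

$$I_k(s)=s-(s\bmod 2^k)+\{0,1,\dots,2^k-1\},$$

so the tail class of $s$ is $\bigcup_kI_k(s)$. If $s\notin\mathbb Z$, then $s$ has infinitely many ones and infinitely many zeros. In that case both $s\bmod 2^k$ and $2^k-1-(s\bmod2^k)$ tend to infinity, and the tail class is $s+\mathbb Z$. The only other tail classes are $\{0,1,2,\dots\}$ and $\{-1,-2,\dots\}$.

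**Theorem 4.1.** *If $M$ has an index function, then there is a factor function $a:[M]\to\mathbb Z_2$ that is almost surely a bijection onto a tail class.*

*Proof.* For $v\in V_k$, call $\{x:p_k(x)=v\}$ the *$k$-clump with centre $v$*. Clumps are finite by (3.1), and each $(k+1)$-clump is a union of $k$-clumps. By Proposition 3.2, any two points share a $k$-clump for all large $k$.

*The lists.* We arrange each clump in a list, by recursion on $k$. The $0$-clumps are singletons. Given the list of a $k$-clump, cut it, from the beginning, into as many consecutive segments of length $2^k$ as possible. Call these segments *$k$-blocks*. Together they form the *body* of the list, and the fewer than $2^k$ points left over form its *remainder*. To list a $(k+1)$-clump, order its $k$-clumps by the indices of their centres, write down all their bodies, and then write down all their remainders.

Let $a_k(x)$ be the position of $x$ in the list of its $k$-clump, counted from $0$. Since the length of each body is divisible by $2^k$,

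$$a_{k+1}-a_k\ \text{ is constant and divisible by $2^k$ on the body of each $k$-clump.}\tag{4.1}$$

*The positions converge.* Let $R_k$ be the union of the remainders of all $k$-clumps, where $k\ge1$. A $k$-clump that meets $[0,10^k)^d$ has its centre within $2\cdot10^k$ of that cube, by (3.1). Centres are more than $10^k$ apart, so there are at most $c$ such clumps, where $c$ depends only on $d$. Lemma 2.1 gives

$$\mathbf E|R_k\cap U|\le \frac{c\,2^k}{10^{kd}}\le c\,5^{-k}$$

for every unit cube $U$. This is summable in $k$, so almost surely every point lies in only finitely many $R_k$.

Call $x$ *$k$-settled* if $x\notin R_j$ for all $j\ge k$. Every point is $k$-settled for all large $k$. If $x$ is $k$-settled, then (4.1) gives $a_j(x)\equiv a_k(x)\pmod{2^k}$ for all $j\ge k$. So each binary digit of $a_j(x)$ is eventually constant, and the limiting digits define $a(x)\in\mathbb Z_2$. Moreover, if $x$ and $y$ are $k$-settled and share a $k$-clump, then $a_j(y)-a_j(x)$ is constant for $j\ge k$, again by (4.1). For such $x$ and $y$ we get

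$$a(x)\equiv a_k(x)\pmod{2^k},\qquad a(y)-a(x)=a_k(y)-a_k(x).\tag{4.2}$$

*The limit is a bijection onto a tail class.* Fix $x\in[M]$. Any two points satisfy (4.2) for large $k$. Hence $a$ is injective, and its image is contained in $a(x)+\mathbb Z$.

Suppose that $x$ is $k$-settled, and for $j\ge k$ let $D_j$ be the $j$-block containing $x$. By (4.1), the positions of $D_j$ in the next list are $q2^j,\dots,(q+1)2^j-1$ for some integer $q$. That list is cut only at multiples of $2^{j+1}$, so $D_j$ is not split, and $D_j\subset D_{j+1}$. It follows that every point of $D_k$ is $k$-settled. Now (4.2) gives $a(D_k)=I_k(a(x))$. Since $k$ can be arbitrarily large, the image of $a$ contains the tail class of $a(x)$.

If $a(x)\notin\mathbb Z$, this tail class is all of $a(x)+\mathbb Z$, and we are done. If $a(x)\in\mathbb Z$, the image contains $0$ or $-1$. That event has probability zero, by Corollary 2.2 applied to $a^{-1}\{0,-1\}$. ∎

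*Proof of Theorem 1.2.* Define a deterministic Borel graph $H$ on $\mathbb Z_2$ as follows. Join $s$ to $s+1$ whenever $s\notin\mathbb Z$, and fix any doubly infinite path through all elements of each of the two remaining tail classes. The components of $H$ are the tail classes, and each is isomorphic to $\mathbb Z$.

For $s\in\mathbb Z_2$ and $0\le i<n$, let $s^{(i)}$ have the digits $s_i,s_{i+n},s_{i+2n},\dots$. The map $s\mapsto(s^{(0)},\dots,s^{(n-1)})$ is a bijection from $\mathbb Z_2$ to $\mathbb Z_2^n$. Two elements differ in finitely many digits exactly when all $n$ of their coordinates do. So by Theorem 4.1,

$$x\longmapsto\bigl(a(x)^{(0)},\dots,a(x)^{(n-1)}\bigr)$$

is almost surely a bijection from $[M]$ onto a product of $n$ components of $H$. Join two points of $[M]$ when their images are adjacent in $H$ in one coordinate and equal in all the others. This factor graph is a Cartesian product of $n$ doubly infinite paths, which is $\mathbb Z^n$. ∎

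Theorem 4.1 also recovers the dyadic clumping of [Tim, Section 4]. The sets $a^{-1}(I_k(a(x)))$ form nested partitions of $[M]$ into classes of size $2^k$, and any two points eventually share a class.

Finally, the constructions commute with every isometry that the index function respects, while the probability estimates use only translations. Both theorems therefore hold, with the same proofs, when invariance and equivariance refer to any group of isometries that contains the translations.

## References

[Boy-Jac] C. M. Boykin and S. Jackson. Borel boundedness and the lattice rounding property. In *Advances in Logic*, Contemp. Math. 425, 113–126, 2007.

[Chr] M. Christ. A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral. *Colloq. Math.*, 60/61:601–628, 1990.

[Dye] H. A. Dye. On groups of measure preserving transformations. I. *Amer. J. Math.*, 81:119–159, 1959.

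[Fer-Lan-Tho] P. A. Ferrari, C. Landim, and H. Thorisson. Poisson trees, succession lines and coalescing random walks. *Ann. Inst. H. Poincaré Probab. Statist.*, 40:141–152, 2004.

[Har-Men] S. Har-Peled and M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. *SIAM J. Comput.*, 35:1148–1184, 2006.

[Hol-Per] A. E. Holroyd and Y. Peres. Trees and matchings from point processes. *Electron. Comm. Probab.*, 8:17–27, 2003.

[Jac-Kec-Lou] S. Jackson, A. S. Kechris, and A. Louveau. Countable Borel equivalence relations. *J. Math. Log.*, 2:1–80, 2002.

[Jia] C. Jiao. Sharp iterated-logarithmic thresholds for quantitative measure and orbit equivalence between integer lattices. arXiv:2609.15816, 2026.

[Kec-Sol-Tod] A. S. Kechris, S. Solecki, and S. Todorcevic. Borel chromatic numbers. *Adv. Math.*, 141:1–44, 1999.

[Mel] S. Mellick. The Palm groupoid of a point process and factor graphs on amenable and Property (T) groups. arXiv:2101.07238, 2021.

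[Orn-Wei] D. S. Ornstein and B. Weiss. Ergodic theory of amenable group actions. I: The Rohlin lemma. *Bull. Amer. Math. Soc. (N.S.)*, 2:161–164, 1980.

[Tim] Á. Timár. Tree and grid factors of general point processes. *Electron. Comm. Probab.*, 9:53–59, 2004. arXiv:0909.1092.
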